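\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Mainthm}{Theorem}
\renewcommand{\theMainthm}{\Alph{Mainthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\phy}{\E_\vee}
\newcommand{\intl}{\E_<}
\newcommand{\LR}{\textbf{LR}}
\newcommand{\PW}{\textbf{PW}}
\newcommand{\Cpx}{\textbf{C}}
\newcommand{\DF}{\ensuremath{\mathbf D_F}}
\newcommand{\Dflag}{\ensuremath{\mathbf D_{\mathrm{flag}}}}
\newcommand{\Hm}{\mathcal H^{n-1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
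\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\id}{id}

\title[LR for general windows]{Linear repetitivity for cut and project sets with general windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walton characterised linear repetitivity (\LR) for cut and project sets with polytopal windows. We remove the polytopal hypothesis. For any regular window, \LR\ holds if and only if the acceptance domains of $r$-patches have volume $\gg r^{-d}$. For convex, semialgebraic and piecewise $C^1$ windows, \LR\ forces the window to be polytopal, which completes the explicit characterisation for these classes. Without such smoothness the arithmetic changes entirely: almost every lattice, in every dimension and codimension, has a dense family of regular windows giving \LR. Not every lattice does, since \LR\ always implies a Brjuno condition. We also answer Walton's question on rescaling in inhomogeneous approximation, in the negative.
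\end{abstract}

\maketitle

\section*{Introduction}

A Delone set in $\R^d$ is linearly repetitive (\LR) when each of its patches of radius $r$ recurs with gaps $O(r)$. Lagarias and Pleasants asked which cut and project sets have this property \cite[Problem 8.3]{LP}. The answer was found for cubical windows by Haynes, Koivusalo and Walton \cite{HKW}, for weakly homogeneous convex polytopes by Koivusalo and Walton \cite{KW}, and for all polytopal windows by Walton \cite{Wal}. Walton's theorem, recalled as Theorem \ref{thm: Walton} below, has two parts. First, \LR\ is equivalent to positivity of weights (\PW), the property that all $r$-patches have frequency $\gg r^{-d}$. Second, both are equivalent to a low complexity condition \Cpx\ together with a Diophantine condition, which we call \Dflag. These confine the lattice to a null set of badly approximable lattices.

The proofs of these results rest on the supporting hyperplanes of the window. We treat windows which have none. Throughout, a window is any non-empty compact subset of the Euclidean internal space which is the closure of its interior and has boundary of measure zero. The first part of Walton's theorem holds in this generality.

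\begin{Mainthm}\label{thm: A}
For a cut and project set of dimension $d$ with any window, the following are equivalent:
\begin{enumerate}
\item \LR;
\item \PW;
\item the acceptance domains of $r$-patches have volume $\gg r^{-d}$.
\end{enumerate}
\end{Mainthm}

For one-dimensional subshifts, the equivalence of \LR\ and \PW\ is due to Boshernitzan. In higher dimensions, Besbes, Boshernitzan and Lenz \cite{BBL} characterised \LR\ by positivity of weights together with a condition on the shape of return patterns. By Theorem \ref{thm: A}, cut and project sets need no such extra condition.

Walton suggested in the introduction of \cite{Wal} that a window giving \LR\ should be either polytopal or fractal. We prove that if such a window has finite perimeter, then its normal takes only finitely many values (Theorem \ref{thm: normals}). This extends the second part of his theorem to the \emph{tame} windows of Definition \ref{def: tame}. They include all finite unions of convex bodies, all semialgebraic windows and all windows with piecewise $C^1$ boundary.

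\begin{Mainthm}\label{thm: B}
For a cut and project set with tame window, the following are equivalent:
\begin{enumerate}
\item \LR;
\item the window is polytopal, and \Cpx\ and \Dflag\ hold.
\end{enumerate}
\end{Mainthm}

For example, in codimension at least two a ball never gives \LR, whatever the lattice.

One might now expect \LR\ always to require a badly approximable lattice. This is far from true. Write $x_\vee$ and $x_<$ for the physical and internal components of $x$, and $\Gamma^*$ for the dual of the lattice $\Gamma$. Let
\[
\omega(r):=\inf\{\epsilon>0 \mid \text{the $\Gamma$-translates of } \{|x_\vee|\le r,\ |x_<|\le\epsilon\}\text{ cover the total space}\}.
\]
Call $\Gamma$ \textbf{weakly Diophantine} if, for some $A\geq 1$ and all sufficiently long $\gamma\in\Gamma$ and $\zeta\in\Gamma^*$,
\[
|\gamma_<|\ge \exp(-(\log|\gamma|)^A)\quad\text{and}\quad |\zeta_\vee|\ge \exp(-(\log|\zeta|)^A).
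\]
Polynomial lower bounds are more than enough. So this holds for almost every lattice, by the Borel--Cantelli lemma, and for every scheme whose lattice has algebraic coordinates, by Liouville's inequality.

\begin{Mainthm}\label{thm: C}
Let $\Gamma$ be the lattice of a cut and project scheme.
\begin{enumerate}
\item If some window gives \LR, then $\int^\infty\omega(t)\,dt/t<\infty$. In codimension one, moreover,
\[
\liminf_{r\to\infty}\ \log r\int_r^\infty\omega(t)\,\frac{dt}{t}=0.
\]
\item If $\Gamma$ is weakly Diophantine, then some window gives \LR. It may be chosen to contain any given compact set and to lie in any given neighbourhood of that set.
\end{enumerate}
\end{Mainthm}

For $2$-to-$1$ schemes, the first condition in (1) says that the slope is a Brjuno number. The second shows that this is not sufficient, while (2) admits even some Liouville slopes (Section \ref{sec: 2-to-1}). We do not determine what happens for the null set of lattices left between (1) and (2).

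Two earlier lines of work are close to part (2). Fractal partitions give codings of linear complexity for almost every translation of the $2$-torus \cite{BST,PFN}, but linear complexity is much weaker than \LR. Fractal windows giving \LR\ also arise from substitutions. The substitutional cut and project sets are characterised in \cite{HaKW}, and in the $2$-to-$1$ case their slopes are quadratic.

Section \ref{sec: defs} fixes notation. Theorems \ref{thm: A} and \ref{thm: B} are proved in Sections \ref{sec: PW} and \ref{sec: perimeter}, and the two parts of Theorem \ref{thm: C} in Sections \ref{sec: Brjuno} and \ref{sec: construction}. Section \ref{sec: examples} contains examples. One of them answers \cite[Questions 3.11 and 3.12]{Wal} and shows that the rescaling of the lattice in \cite[Theorem B]{Wal} cannot be omitted.

\section{Basic definitions}\label{sec: defs}

\subsection{Cut and project sets and acceptance domains}
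We follow the notation of \cite{Wal}. The total space is $\E=\phy\times\intl=\R^d\times\R^n$, with $d,n\ge1$ and $k=d+n$. Its projections are $\pi_\vee$ and $\pi_<$. Both are assumed injective on the lattice $\Gamma<\E$, and $\Gamma_<$ is assumed dense in $\intl$. For $x=\gamma_\vee$ put $x^\star=\gamma_<$. Windows $W$ are always placed so that $\partial W\cap\Gamma_<=\emptyset$, and the \textbf{cut and project set} is
\[
\Lambda=\{x\in\Gamma_\vee\mid x^\star\in W\}.
\]
It is a Delone set, and $\Lambda-\Lambda$ is locally finite.

The \textbf{$r$-patch} at $x\in\Lambda$ is $P_r(x)=(\Lambda-x)\cap B(0,r)$, where balls are closed. The set of \textbf{occurrences} of an $r$-patch $P$ is $\Lambda_P=\{x\in\Lambda\mid P_r(x)=P\}$. Its \textbf{acceptance domain} is
\[
A_P=\bigcap_{v\in P}(\mathring W-v^\star)\ \cap\bigcap_{v\in(\Gamma_\vee\cap B(0,r))\setminus P}(W^{\mathrm c}-v^\star).
\]
Only finitely many terms matter, so $A_P$ is open with null boundary. For fixed $r$ these sets are disjoint and cover $W$ up to a null set, and $\Lambda_P=\{x\in\Gamma_\vee\mid x^\star\in A_P\}$. By uniform distribution \cite{Sch},
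\begin{equation}\label{eq: density}
\operatorname{dens}(\Lambda_P)=\vol(A_P)/\vol(\E/\Gamma).
\end{equation}

We say that $\Lambda$ is \LR, with constant $K\geq 1$, if for all $r\ge1$ every $r$-patch has an occurrence within $Kr$ of every point of $\phy$. It suffices to check this for large $r$. We say that $\Lambda$ has \PW\ if $\operatorname{dens}(\Lambda_P)\gg r^{-d}$ uniformly over $r\geq 1$ and $r$-patches $P$. Here $\ll$, $\gg$ and $\asymp$ denote comparison up to positive constant factors.

\subsection{Polytopal windows}
A window is \textbf{polytopal} if it is a finite union of convex polytopes. Its supporting hyperplanes are those spanned by its $(n-1)$-dimensional faces. For such a hyperplane $H$, let $V(H)$ be the parallel subspace and put $\rk(H)=\rk(\Gamma_<\cap V(H))$. A \textbf{flag} $f$ is a set of $n$ supporting hyperplanes meeting in a single point $v(f)$. Property \Cpx\ says that there are $\ll r^d$ patches of radius $r$. By \cite[Corollary 2.11]{Wal}, it holds exactly when $\sum_{H\in f}\rk(H)=k(n-1)$ for all flags.

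A subgroup $G$ of rank $k'$ in an $n'$-dimensional space is \textbf{Diophantine with respect to} $y$ if $|g-y|\gg(1+\|g\|)^{-(k'-n')/n'}$ for $g\in G\setminus\{y\}$, where $\|\cdot\|$ is a norm on $G\cong\Z^{k'}$. Assume \Cpx. Let $R_i$ run over the values of $\rk(H)$, and let $X_i$ be the intersection of those $V(H)$ with $\rk(H)\ne R_i$. Then $\intl=\bigoplus_i X_i$ \cite[Section 2]{Wal}. Put $G_f=\bigcap_{H\in f}(V(H)+\Gamma_<)$. Property \Dflag\ says that, for all $i$ and all flags $f,f'$, the group $(G_f+G_{f'})\cap X_i$ is Diophantine in $X_i$ with respect to the $X_i$-component of $v(f')-v(f)$.

\begin{theorem}[{\cite[Theorem 4.12]{Wal}}]\label{thm: Walton}
For a polytopal window, each of \LR\ and \PW\ is equivalent to the conjunction of \Cpx\ and \Dflag.
\end{theorem}

\section{Positivity of weights}\label{sec: PW}

A frequent patch need not occupy much space, because its occurrences may cluster. The internal space lets us select patches for which this does not happen.

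\begin{lemma}\label{lem: extremal}
Let $\emptyset\ne S\subseteq\Lambda$ and $s>0$. There is $x\in S$ such that no $v$ with $0<|v|\le s$ has both $x+v\in S$ and $x-v\in S$.
\end{lemma}

\begin{proof}
There are finitely many non-zero $v\in\Lambda-\Lambda$ with $|v|\le s$, so all of them satisfy $|v^\star|^2>\epsilon$ for some $\epsilon>0$. Choose $x\in S$ with $|x^\star|^2$ within $\epsilon$ of its supremum over $S$. By the parallelogram law, one of $|x^\star\pm v^\star|^2$ exceeds that supremum.
\end{proof}

We combine this with a sum over scales, in the spirit of Boshernitzan's argument in \cite{BBL}.

\begin{proof}[Proof of Theorem \ref{thm: A}]
Clearly (1) implies (2), and (2) is equivalent to (3) by \eqref{eq: density}. Assume \PW. Let $P$ be an $r$-patch, with $r\geq 1$ at least the covering radius of $\Lambda$, and put $f(y)=\dist(y,\Lambda_P)$. We must show that $\sup f\ll r$.

Suppose that $s\ge r$ and $3s<\sup f$. The $1$-Lipschitz function $f$ takes the value $3s$, so
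\[
S=\{x\in\Lambda\mid 2s\le f(x)\le4s\}
\]
is non-empty. Whether $x\in S$ depends only on $P_{5s}(x)$. Take $x\in S$ from Lemma \ref{lem: extremal} and let $Q=P_{6s}(x)$. If $Q$ occurred at $y$ and $y+v$ with $0<|v|\le s$, then $x+v$ and $x-v$ would be points of $\Lambda$ with the same $5s$-patch as $x$. Both would lie in $S$, which is impossible.

The balls of radius $s/2$ about the points of $\Lambda_Q\subseteq S$ are therefore disjoint. They lie in $\{s<f<5s\}$, so by \PW\ this set has lower density at least some $c>0$ independent of $P$ and $s$. These sets are disjoint for $s=r,5r,25r,\ldots$. Hence at most $1/c$ of these values satisfy $3s<\sup f$, and $\sup f\le 3\cdot5^{1/c}r$.
\end{proof}

We also need two standard consequences of \LR; compare \cite{Len} for the first and \cite{Dur,CDP} for the second.

\begin{lemma}\label{lem: repulsion}
Given \LR, distinct occurrences of an $r$-patch are at distance $\gg r$ for large $r$.
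\end{lemma}

\begin{proof}
Let $y$ and $y+v$ be the occurrences and put $t=\max(1,|v|)$. Every $x\in\Lambda$ within $r-t$ of $y$ has $x\pm v\in\Lambda$. By Lemma \ref{lem: extremal}, some $t$-patch does not contain both of $\pm v$. It occurs within $Kt$ of $y$, so $Kt>r-t$.
\end{proof}

\begin{lemma}\label{lem: rank}
Given \LR, there is $m$ with the following property. For each large $r$ there is a family of at most $m$ acceptance domains such that the acceptance domain of every $r$-patch is, up to null sets, a finite disjoint union of translates of members of the family.
\end{lemma}

\begin{proof}
Fix an $r$-patch $P$. Assign each point of $\Lambda$ to the nearest point of $\Lambda_P$, breaking ties lexicographically. For $y\in\Lambda_P$, the patch $P_{3Kr}(y)$ determines the relative positions and the $r$-patches of the points assigned to $y$. Let $Q_1,Q_2,\ldots$ be the patches $P_{3Kr}(y)$ that arise. Each occurs at a point of $\Lambda_P\cap B(0,3K^2r)$, so their number is bounded by Lemma \ref{lem: repulsion}.

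For any $r$-patch $P'$, the set $\Lambda_{P'}$ is thus a finite disjoint union of sets $\Lambda_{Q_i}+u$. The indicator of $A_{P'}$ agrees on $\Gamma_<$ with the sum of the indicators of the corresponding $A_{Q_i}+u^\star$. Both functions are locally constant off a closed null set, so they agree almost everywhere.
\end{proof}

\section{Windows of finite perimeter}\label{sec: perimeter}

For a set $A$ of finite perimeter, let $\partial^*A$ be its reduced boundary and $\nu_A$ its outer unit normal. Write $\Hm$ for Hausdorff measure. We use the following facts from \cite[Part II]{Mag}. The distributional gradient of $1_A$ is $-\nu_A\Hm|_{\partial^*A}$. At each point of $\partial^*A$, the blow-up of $A$ is a half-space, whose boundary $\nu_A^\perp$ is the approximate tangent plane of $\partial^*A$. Finite Boolean combinations of sets of finite perimeter have finite perimeter, and their reduced boundaries lie $\Hm$-almost entirely in the union of the original ones. Finally, $\Hm(\partial A)<\infty$ implies finite perimeter.

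For a bounded odd Borel function $\psi$ on the unit sphere, put
\[
h_\psi(A)=\int_{\partial^*A}\psi(\nu_A)\,d\Hm.
\]
For polytopes these are Hadwiger's facet invariants \cite{Had}. They are unchanged by translating $A$ or altering it by a null set. They are also additive on disjoint unions, since two disjoint sets have opposite normals on their common reduced boundary.

\begin{theorem}\label{thm: normals}
If $W$ has finite perimeter and gives \LR, then $\nu_W$ takes finitely many values outside an $\Hm$-null set.
\end{theorem}

\begin{proof}
Suppose not, and take $m$ from Lemma \ref{lem: rank}. Using odd functions with disjoint supports, we find a space $\Psi$ of bounded odd functions, of dimension $m+n+1$, on which $\psi\mapsto\psi(\nu_W)\in L^\infty(\partial^*W)$ is injective. Put
\[
I(x_1,x_2)=W\cap(W+x_1)\cap(W+x_2).
\]
For $x_1,x_2\in\Gamma_<$ and all large $r$, this is a union of acceptance domains of $r$-patches, up to a null set. By Lemma \ref{lem: rank}, any finite number of the functionals $\psi\mapsto h_\psi(I(x_1,x_2))$, with $x_1,x_2\in\Gamma_<$, therefore span a space of dimension at most $m$. So they all vanish on a subspace $\Psi_0\leq\Psi$ of dimension at least $n+1$. We obtain a contradiction by showing that, for $\psi\in\Psi_0$, the function $\psi(\nu_W)$ is a linear combination of the $n$ components of $\nu_W$.

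Let $\mu=\psi(\nu_W)\Hm|_{\partial^*W}$, set $x_3=0$, and define
\[
g(x_1,x_2)=\sum_{i=1}^3\int\prod_{j\ne i}1_W(z+x_i-x_j)\,d\mu(z),\qquad
b(x)=\Hm(\partial^*W\cap(\partial W+x)).
\]
Consider a point of $\partial^*W+x_i$ lying on neither of the other two sets $\partial W+x_j$. Near it, $I(x_1,x_2)$ coincides with $W+x_i$ if the point lies in both other translates of $W$, and is empty otherwise. Hence
\[
|h_\psi(I(x_1,x_2))-g(x_1,x_2)|\le2\|\psi\|_\infty\sum_{i\ne j}b(x_j-x_i).
\]
Since $\partial W$ is null, Fubini's theorem shows that the right side vanishes for almost every $(x_1,x_2)$. At any such point, both $g$ and the right side are continuous, by dominated convergence. Approximating by points of $\Gamma_<\times\Gamma_<$ gives $g=0$ almost everywhere.

Write $\widehat W(y)=\int_We^{-iz\cdot y}dz$ and $\hat\mu(y)=\int e^{-iz\cdot y}d\mu(z)$. Integrating $g$ against $e^{i(x_1\cdot y_1+x_2\cdot y_2)}$ gives
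\[
\sum_{i=1}^3\hat\mu(y_i)\prod_{j\ne i}\widehat W(y_j)=0\qquad\text{whenever }y_1+y_2+y_3=0.
\]
Near the origin, $\tau=\hat\mu/\widehat W$ is thus a smooth solution of $\tau(y_1)+\tau(y_2)+\tau(-y_1-y_2)=0$. So $\tau(0)=0$, and differentiating in $y_1$ shows that $\nabla\tau$ is constant. By analyticity, $\hat\mu(y)=(a\cdot y)\widehat W(y)$ for all $y$, with some $a\in\mathbb C^n$. Thus $\mu$ is a linear combination of the partial derivatives of $1_W$, as required.
\end{proof}

\begin{definition}\label{def: tame}
A window $W$ is \textbf{tame} if $\partial W$ is covered by an $\Hm$-null set and finitely many pieces of finite $\Hm$-measure, each of which is
\begin{enumerate}
\item[(a)] the boundary of a convex body, or
\item[(b)] a connected real analytic hypersurface, or
\item[(c)] a connected $C^1$ hypersurface which is a relatively open subset of $\partial W$.
\end{enumerate}
\end{definition}

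\begin{proof}[Proof of Theorem \ref{thm: B}]
By Theorem \ref{thm: Walton}, it suffices to show that a tame window giving \LR\ is polytopal. It has finite perimeter, so by Theorem \ref{thm: normals} its normal lies almost everywhere in a finite symmetric set $\mathcal N$. At almost every point of $\partial^*W$ on a given piece, $\nu_W$ is normal to that piece.

On a piece of type (a), the points with normal in $\mathcal N$ lie in finitely many supporting hyperplanes. On a piece of type (b), they are critical points of one of the analytic functions $z\mapsto z\cdot\nu$, $\nu\in\mathcal N$. They therefore form a null set unless the piece lies in a hyperplane. Near each point of a piece of type (c), $W$ occupies exactly one side, being the closure of its interior. So the piece lies in $\partial^*W$ and its continuous normal takes values in $\mathcal N$. Being connected, it lies in a hyperplane.

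Thus the gradient of $1_W$ is supported on finitely many hyperplanes, and $1_W$ is almost everywhere constant on each cell of their complement. Since $W$ is compact and is the closure of its interior, it is a union of closures of bounded cells.
\end{proof}

\section{The Brjuno condition}\label{sec: Brjuno}

At every scale, a patch returns with some internal displacement, and these displacements accumulate inside the window. Their summability is a geometric counterpart of the criterion for continuous eigenvalues in \cite{BDM}.

\begin{proof}[Proof of Theorem \ref{thm: C}(1)]
Let $\Lambda$ be \LR\ with constant $K$, and put $M=8kK^2$. Fix $x_0\in\Lambda$, let $Q_j=P_{M^j}(x_0)$, and let $A_j$ be the closure of $A_{Q_j}$.

Any two occurrences of $Q_j$ are joined by a chain of occurrences with steps of length at most $3KM^j$. The lifts to $\Gamma$ of these steps span $\E$. Indeed, a linear form vanishing on them is constant on the lift of $\Lambda_{Q_j}$. It vanishes on $\phy$ because $\Lambda_{Q_j}$ is relatively dense and $A_j$ is bounded. It then vanishes on $\intl$ because $A_j$ has interior.

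Choose $k$ steps with independent lifts, and let $v_j$ be one of them with $|v_j^\star|$ largest. The $\Gamma$-translates of the parallelepiped spanned by these lifts cover $\E$, so
\begin{equation}\label{eq: step}
\omega(M^{j+1})\le k|v_j^\star|.
\end{equation}
A pair of copies of $Q_j$ displaced by $v_j$ lies in a $(3K+1)M^j$-patch, so by \LR\ such a pair appears in $Q_{j+1}$. Hence $A_j$ contains a translate of $A_{j+1}+\{0,v_j^\star\}$. By induction, $A_J$ contains a translate of $\sum_{j=J}^{J'}\{0,v_j^\star\}$ for each $J'$. As $A_J$ is bounded, $\sum_j|v_j^\star|<\infty$. Since $\omega$ is non-increasing, \eqref{eq: step} gives the first claim.

Now let $n=1$ and suppose that the second claim fails, so that $\sum_{j\ge N}\omega(M^{j+1})\gg1/N$. By compactness, $A_J$ contains a translate of the set of all subsums of $\sum_{j\ge J}|v_j^\star|$. Arrange the terms of this series as $a_1\ge a_2\ge\cdots$, with sum $\delta_J$. By \eqref{eq: step} and monotonicity of $\omega$, there is $c>0$ such that, for large $J$ and all $i\ge J$,
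\[
\sum_{l>i}a_l\ge\frac1k\sum_{j\ge J+i}\omega(M^{j+1})\ge\frac ci\ge\frac{\delta_J}{i}\ge a_i .
\]
By the greedy algorithm (Kakeya's criterion), the subsums of $\sum_{i>J}a_i$ fill an interval of length at least $c/J$. But $\vol(A_J)\ll M^{-Jd}$ by Lemma \ref{lem: repulsion} and \eqref{eq: density}, a contradiction.
\end{proof}

\section{Construction of linearly repetitive windows}\label{sec: construction}

We first build an \LR\ subset of $\Gamma_\vee$ from a sequence of substitutions of bounded size, and then show that it has a window. In this section all norms are maximum norms, or the operator norms they induce. Homomorphisms of lattices are extended linearly, and $[t]=\lfloor t+\frac12\rfloor$ is applied entrywise.

\subsection{Substitutions of surfaces}
Fix $m\ge1$, and put $Z=\Z^d\times\Z^m$ and $\eta=1/(100(d+m))$. Call the two factors horizontal and vertical, and write $\pr(z,y)=z$ and $\Pr(z,y)=(z,0)$. A \textbf{surface} $Y\subset Z$ is the graph of a $1$-Lipschitz map $F\colon\Z^d\to\Z^m$.

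Fix an integer $R$ and a $1$-Lipschitz map $\Phi\colon\Z^d\to\Z^m$, vanishing outside $B(0,R-1)$, with the following property: over $B(0,R)$, its graph contains a translate of the graph of every $1$-Lipschitz map $\{-12,\ldots,12\}^d\to\Z^m$. There are finitely many such maps vanishing at $0$, so we may place them far apart and extend each coordinate. Note that $|\Phi|\le R$.

Let $L\ge5R$ be an integer. An endomorphism $T$ of $Z$ is \textbf{admissible} if $\|T-L\Pr\|\le\eta L$. Given such a $T$ and a surface $Y$, we define a new surface $\sigma_TY$.

Interpolate $F$ multilinearly to a $d$-Lipschitz map on $\R^d$. The horizontal part $h(x)$ of $T(x,F(x))$ differs from $Lx$ by an $(L/10)$-Lipschitz map. So $h$ is a bijection of $\R^d$ which multiplies distances by between $0.9L$ and $1.1L$. Thus $T$ sends the interpolated graph to the graph of a $\frac19$-Lipschitz map $G$. Call the points of $h(\Z^d)\subset\Z^d$ \textbf{sites}. On the ball $B(q,2R)$ about each site, put
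\[
\chi(x)=q+\max(0,|x-q|/R-1)\,(x-q),
\]
and elsewhere put $\chi(x)=x$. These balls are disjoint, $\chi$ is $3$-Lipschitz, and $\chi$ is constant on each $B(q,R)$. Let $\sigma_TY$ be the graph of
\[
F'(z)=[G(\chi(z))]+\sum_{q\text{ a site}}\Phi(z-q).
\]
At adjacent points of $\Z^d$, each of the two terms changes by at most $1$, and they do not both change. So $\sigma_TY$ is a surface. It has the following properties.
\begin{enumerate}
\item[(S1)] $\sigma_T(Y+u)=\sigma_TY+Tu$ for $u\in Z$.
\item[(S2)] $|F'-G|\le2R$, and $F'=[G]$ at distance more than $2R$ from the sites.
\item[(S3)] Each $v\in\sigma_TY$ has a parent $u\in Y$ with $|v-Tu|\le L$, such that $v\in\sigma_TY'$ for every surface $Y'\supseteq Y\cap B(u,1)$.
\end{enumerate}
For (S3), take $u$ over an integer point nearest to $h^{-1}(\pr v)$. Then $h^{-1}$ maps $B(\pr v,2R)$ into $B(\pr u,1)$, and $F'(\pr v)$ depends only on $G$ and the sites in $B(\pr v,2R)$.

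\subsection{From towers to windows}

\begin{definition}\label{def: tower}
A \textbf{tower} consists of admissible maps $T_j$, homomorphisms $\varphi_j\colon Z\to\Gamma$ and $s_j\colon\Gamma\to Z$, and numbers $r_j>0$, for $j\ge0$, satisfying the following.
\begin{enumerate}
\item[(T1)] $\varphi_{j+1}=\varphi_jT_j$, $s_j=T_js_{j+1}$ and $\varphi_js_j=\id$.
\item[(T2)] $L\le r_{j+1}/r_j\le2L$ and $\|r_j^{-1}\pi_\vee\varphi_j-\pr\|\le\eta$.
\item[(T3)] For infinitely many $J$, both $J$ and $J+1$ are flat.
\end{enumerate}
Here $j$ is \textbf{flat} if $\Pi_j:=s_j(\phy)$ is the graph of a linear map of norm at most $\eta$, and
\[
\sum_{i>j}D(j,i)\le\frac{\eta}{4R},\qquad\text{where }\ D(j,i):=\max_{|v|\le1}\dist(T_j\cdots T_{i-1}v,\Pi_j).
\]
\end{definition}

We have $D(j,j)\le1$. Since $T_j\Pi_{j+1}=\Pi_j$, we also have
\begin{equation}\label{eq: submult}
D(j,i)\le D(j,l)D(l,i)\qquad(j\le l\le i).
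\end{equation}
In particular, in a tower $\sum_iD(j,i)$ is finite for every $j$.

\begin{proposition}\label{prop: tower}
If $L$ is large enough in terms of $d$ and $m$, and a tower exists, then some window gives \LR.
\end{proposition}

\begin{proof}
Call a sequence of surfaces with $Y_j=\sigma_{T_j}Y_{j+1}$ a chain.

\emph{A chain near the planes.} At a flat level $J$, round $\Pi_J$ to a surface and apply the substitutions down to level $0$. By (S2), $\conv Y_j\subseteq T_j\conv Y_{j+1}+B(0,2R)$. Iterating, for $j<J$,
\begin{equation}\label{eq: near}
\begin{aligned}
&Y_j\text{ lies within }\textstyle 2R\sum_{i\ge j}D(j,i)\text{ of }\Pi_j,\\
&T_j\conv Y_{j+1}\text{ lies within }\textstyle 2R\sum_{i>j}D(j,i)\text{ of }\Pi_j.
\end{aligned}
\end{equation}
At each flat level this leaves finitely many possible heights over each point. Let $J\to\infty$ along a diagonal subsequence. By (S3) the substitutions commute with pointwise limits, so we obtain an infinite chain satisfying \eqref{eq: near}.

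Put $\pi_j=\pi_\vee\varphi_j$ and $\Lambda_0=\pi_0(Y_0)$. Since $\varphi_0\Pi_0=\phy$, the set $\Lambda_0^\star$ is bounded. By (T2), $\pi_j$ maps any interpolated surface bijectively to $\phy$, multiplying horizontal distances by between $0.9r_j$ and $1.1r_j$. In particular, $\pi_j(Y_j)$ meets every ball of radius $r_j$.

\emph{Linear repetitivity.} By (S3), a point $v$ at level $i$ is forced by points $u$ at level $i+1$ with $|\pi_iv-\pi_{i+1}u|\le4r_{i+1}$. Since $4(r_1+\dots+r_j)\le8r_j$ and $10/0.9<12$, we have:
\begin{enumerate}
\item[($*$)] If two chains share a point $u$ at level $j$ and agree there on $B(u,12)$, then their sets $\pi_0(Y_0)$ agree on $B(\pi_ju,2r_j)$.
\end{enumerate}
This only involves levels $0,\ldots,j$. Now any ball of radius $r_j$ lies in $B(\pi_ju,2r_j)$ for some $u\in Y_j$. By the choice of $\Phi$, a translate of $Y_j\cap B(u,12)$ appears in $Y_j$ within distance $R$ of every point of $T_jY_{j+1}$. By (S1) and ($*$), the pattern of $\Lambda_0$ on our ball reappears within $O(r_j)$ of every point of $\pi_{j+1}(Y_{j+1})$. As $r_{j+1}\le2Lr_j$, the set $\Lambda_0$ is \LR.

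\emph{Stable regions.} Let $J$ and $J+1$ be flat, with $\Pi_J$ the graph of $A$. Call $z\in\Z^d$ good if
\begin{enumerate}
\item[(i)] each coordinate of $Az$ is more than $20\eta$ from $\Z+\frac12$, and
\item[(ii)] $|z-\pr T_Ju|>2R+12$ for all $u\in Z$ within $3R$ of $\Pi_{J+1}$.
\end{enumerate}
A zero row of $A$ never violates (i). Any other row has an entry $a$ with $0<|a|\le\eta$. Counting along lines in that coordinate direction, it violates (i) with upper density at most $40\eta+|a|$. So (i) fails with upper density at most $41m\eta<\frac12$. The points $u$ in (ii) lie on $(8R+1)^m$ vertical translates of the rounding of $\Pi_{J+1}$, and the sites of each translate are $0.9L$ apart. So for large $L$, (ii) fails with upper density at most $\frac14$.

Good points therefore have lower density at least $\frac14$. The balls $B(\pi_Ju,r_J/3)$, for $u\in Y_J$ over good points, are disjoint. Their union $U_J$ has lower density at least some $c>0$ depending only on $d$.

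Choose $\rho_J>0$ so that, whenever $g\in\Gamma$ has $|g_<|\le\rho_J$, the point $s_jg$ is within $\eta/2$ of $\Pi_j$ for $j=J,J+1$. For such $g$, the surfaces $Y_j'=Y_j+s_jg$ form a chain. By \eqref{eq: near} and flatness, $Y'_{J+1}$ lies within $3R$ of $\Pi_{J+1}$, and $T_J\conv Y'_{J+1}$ lies within $\eta$ of $\Pi_J$. So the map $G$ used to construct $Y_J'$ satisfies $|G(z)-Az|\le2\eta$. By (i), (ii) and (S2), over the ball of radius $12$ about a good point, $Y_J'$ is the graph of $[Az]$. This does not depend on $g$. Hence, by ($*$),
\begin{equation}\label{eq: stable}
\Lambda_0+g_\vee\text{ and }\Lambda_0\text{ agree within distance $r_J$ of $U_J$, whenever }|g_<|\le\rho_J.
\end{equation}

\emph{The window.} Let $W^+$ and $W^-$ be the closures of $\Lambda_0^\star$ and $(\Gamma_\vee\setminus\Lambda_0)^\star$, and let $S=W^+\cap W^-$. By \eqref{eq: stable}, if $\gamma\in\Gamma$ and $\gamma_\vee$ is within $r_J$ of $U_J$, then $\dist(\gamma_<,S)\ge\rho_J$.

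Suppose that $\vol(S)>0$. As $\Gamma_<$ is dense, the action of $\phy$ on $\E/\Gamma$ is uniquely ergodic. So the image of $\phy\times S$ has full measure, and for some $t$ the image of $B(0,t)\times S$ has normalised measure more than $1-c$. Take $J$ as above with $r_J>t+1$. Apply unique ergodicity to an open neighbourhood of the latter image. For a set of $x\in\phy$ of lower density more than $1-c$, we obtain $\gamma\in\Gamma$ with $|\gamma_\vee-x|<t+1$ and $\dist(\gamma_<,S)<\rho_J$. Some such $x$ lies in $U_J$, a contradiction. Thus the compact set $S$ is null.

Let $W_0$ be the closure of the open set $\intl\setminus W^-=W^+\setminus S$. It is non-empty, since otherwise $W^+$ would be null and $\Lambda_0$ would have density zero. We have $\partial W_0\subseteq S$. For $\gamma_<\notin S$, we have $\gamma_\vee\in\Lambda_0$ if and only if $\gamma_<\in W_0$. Choose $w\notin S+\Gamma_<$ and let $\Lambda$ have window $W_0-w$. On any given ball, $\Lambda$ agrees with $\Lambda_0-g_\vee$ whenever $g\in\Gamma$ has $g_<$ close enough to $w$. So every patch of $\Lambda$ is a patch of $\Lambda_0$, and $\Lambda$ is \LR.
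\end{proof}

\subsection{Existence of towers}
Let $\Gamma$ be weakly Diophantine. Put $Z_*=\Z^d\times\Z^{dk}$ and $Z=\Z^d\times Z_*^3$. This fixes $m$, $\eta$ and $R$, and we put $\kappa=\eta/(24R)$. Some levels of the tower will use only $Z_*$. At these we regard $Z_*$ as a coordinate summand of $Z$ with the same horizontal part, and extend maps by zero.

The contraction needed for (T3) comes from a Pisot matrix. For an integer $a\geq 3$, the automorphism
\[
(z,y_1,\ldots,y_k)\mapsto(az+y_k,z,y_1,\ldots,y_{k-1})
\]
of $\Z\times\Z^k$ has characteristic polynomial $x^{k+1}-ax^k-1$. By Rouch\'e's theorem, $k$ roots lie in the open unit disc. The remaining root is real and greater than $1$. As $a\to\infty$, the matrix divided by $a$ tends to the projection onto the first coordinate, and hence so does the spectral projection of this root. Fix a large $a$, and let $T_*$ be a high power of the sum of $d$ copies of the matrix. Then $T_*$ is an automorphism of $Z_*$, and
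\begin{equation}\label{eq: Pisot}
T_*Q=\lambda Q,\qquad \|T_*^i-\lambda^iQ\|\le\kappa^i\quad(i\ge1),\qquad\|Q-\Pr\|\le\eta/4.
\end{equation}
Here $Q$ is a projection onto the image of a map $\iota(z)=(z,A_*z)$ with $\|A_*\|\le\eta/2$. We take the power so that $L:=\lfloor\lambda\rfloor$ is large in terms of $d$ and $k$. Then $T_*$ is admissible.

From now on $T_*$ is fixed. Call a function of $r\to\infty$ \textbf{small} if it is eventually at most $\exp(-(\log r)^c)$ for some $c>0$. Call it \textbf{moderate} if it is eventually at most $\exp((\log r)^C)$ for some $C$. The next lemma is the only place where the Diophantine hypothesis is used.

\begin{lemma}\label{lem: section}
For all large $r$ there are homomorphisms $\varphi\colon Z_*\to\Gamma$ and $s\colon\Gamma\to Z_*$ with $\varphi s=\id$ such that
\[
\|\varphi-r\pr\|\le r^{o(1)},\qquad\|\pi_<\varphi\|\text{ and }\|rs|_{\phy}-\iota\|\text{ are small},\qquad\|s\|\text{ is moderate}.
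\]
\end{lemma}

\begin{proof}
We use Mahler's transference theorem in the following form \cite[Chapters V and VIII]{Cas}. There is $C_k$ such that, if $B$ is a symmetric convex body and $\Gamma^*$ has no non-zero point in $C_k$ times the polar of $B$, then $B$ contains a basis of $\Gamma$ and $\Gamma+B=\E$.

Put $e(t)=\exp(-(\log t)^{1/(2A)})$. Non-zero dual vectors have $\zeta_\vee\ne0$, as $\Gamma_<$ is dense. So for large $t$, the weakly Diophantine condition lets us apply transference to $\Gamma$ with $B(0,t)\times B(0,e(t))$, and to $\Gamma^*$ with $B(0,e(t))\times B(0,t)$.

Let $t_1=\exp\sqrt{\log r}$ and $t_2=e(t_1)^{-1/(2k)}\le t_1$. Both $e(t_1)$ and $e(t_2)$ are small. A basis at scale $t_2$, padded with zeros, gives a surjection $V\colon\Z^{dk}\to\Gamma$ with $\|V\|\ll t_2$ and $\|\pi_<V\|\ll e(t_2)$. By Cramer's rule it has a right inverse $V'\colon\Gamma\to\Z^{dk}\subset Z_*$ with $\|V'\|\ll t_2^k=e(t_1)^{-1/2}$. Covering at scale $t_1$ gives $U\colon\Z^d\to\Gamma$ such that
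\[
U+VA_*=B_0+B_1,\qquad \|B_0-r\id\|\ll t_1,\qquad \|B_1\|\ll e(t_1),
\]
where $B_0$ maps to $\phy$ and $B_1$ maps to $\intl$. Then $\varphi(z,y)=Uz+Vy$ satisfies both required bounds, and $\varphi\iota=B_0+B_1$.

The real linear map $\tilde s=(\iota-V'B_1)B_0^{-1}$ on $\phy$ satisfies $\varphi\tilde s=\id$, and $\|r\tilde s-\iota\|$ is small. Approximate its rows by physical parts of dual vectors, using covering for $\Gamma^*$. This gives a homomorphism $\hat s\colon\Gamma\to Z_*$ of moderate norm with $\|\hat s|_{\phy}-\tilde s\|\ll r^{-3}$. Put $s=\hat s+V'(\id-\varphi\hat s)$. Then $\varphi s=\id$, the norm of $s$ is moderate, and
\[
s|_{\phy}-\tilde s=(\id-V'\varphi)(\hat s|_{\phy}-\tilde s)
\]
has norm at most $r^{-2+o(1)}$.
\end{proof}

\begin{proposition}\label{prop: existence}
Every weakly Diophantine lattice has a tower with the above $m$ and $L$.
\end{proposition}

\begin{proof}
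We build the tower in blocks. Suppose that level $J$ carries $(r,\varphi,s)$ from Lemma \ref{lem: section}, with $r$ large. Put
\[
p=\lfloor(\log\log r)^3\rfloor,\qquad N=\lfloor\exp((\log\log r)^2)\rfloor,\qquad r'=r\lambda^pL^N.
\]
Level $J'=J+p+N$ will carry $(r',\varphi',s')$ from the same lemma. Below, $o(1)$ refers to $r\to\infty$, and constants in $O(\cdot)$ depend only on $d$ and $k$. The parameters are chosen so that, for any fixed $C$:
\begin{itemize}
\item $NC^p$ times a small quantity is $o(1)$, and $N\kappa^p=o(1)$;
\item $C^p$ is moderate, and moderate quantities are at most $2^{o(N)}$;
\item a quantity small in $r'$ times one moderate in $r$ is $o(1)$.
\end{itemize}

The first $p$ maps of the block are $T_*$, each multiplying the scale by $\lambda$. The other $N$ each multiply the scale by $L$, and will have product
\[
\Theta=T_*^{-p}s\varphi'\colon Z_*\to Z_*.
\]
Since $\varphi T_*^p\Theta=\varphi'$ and $T_*^p\Theta s'=s$, the rules in (T1) then define $\varphi_j$ and $s_j$ consistently throughout the block.

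\emph{Factorising $\Theta$.} We produce its large entries by repeated doubling in auxiliary coordinates. This is Horner's rule; compare the short words for large integer matrices in \cite{LMR}. Put $X=r\lambda^pT_*^{-p}s|_{\phy}$. Since $T_*\iota=\lambda\iota$, we have $X=\iota+o(1)$. Moreover,
\[
\Theta-L^NX\pr=T_*^{-p}s(\varphi'-r'\pr)
\]
has norm at most $2^{o(N)}$. Let $\ell=\lceil\sqrt L\rceil$. For $1\le i\le N$, define integer matrices
\[
X_i=[L^iX],\qquad E=\Theta-X_N\pr,\qquad E_i=[2^{i-N}E],
\]
so that $\|E_i\|=O(2^i)$. Define $H_i\colon Z\to Z_*$ by
\[
H_i(z,u,v,w)=X_iz+E_iu+v+\ell w .
\]
The entries of $X_{i+1}-LX_i$ are $O(L)$, so this matrix equals $C_i+\ell C_i'$ for integer matrices $C_i,C_i'$ of norm $O(\ell)$. Also $\|E_{i+1}-2E_i\|=O(1)$. Then $H_{i+1}=H_iM_i$, where
\[
M_i(z,u,v,w)=\bigl(Lz,\ 2u,\ v+C_iz+(E_{i+1}-2E_i)u,\ w+C_i'z\bigr).
\]
With $I(u)=(\pr u,u,0,0)$ we obtain $N$ factors,
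\[
\Theta=H_NI=H_1\,M_1\cdots M_{N-2}\,(M_{N-1}I).
\]
The first is within $(\eta/2+o(1))L+O(\ell)$ of $L\Pr$, and the others are within $O(\ell)$ of it. So all are admissible.

\emph{Condition} (T2). At levels $J,\ldots,J+p$, this follows from $\varphi/r=\pr+o(1)$ and \eqref{eq: Pisot}. For $1\le i<N$ we have $\varphi_{J+p+i}=\varphi T_*^pH_i$, where
\[
\varphi T_*^pX=r\lambda^p\id,\qquad\|\varphi T_*^p\|=O(r\lambda^p),\qquad\|H_i-L^iX\pr\|=O(\ell+2^i).
\]
The relative error is $O((\ell+2^i)/L^i)=O(\ell/L)$, which is at most $\eta$.

\emph{Condition} (T3). Let $j\in\{J,J+1\}$. The plane $\Pi_j$ is the image of a map whose distance from $\iota$ is small, so it is the graph of a map of norm at most $\eta$. By \eqref{eq: Pisot}, there is a small $\epsilon$ with
\[
D(j,j+i)\le\kappa^i+\lambda^i\epsilon\qquad(j<j+i\le J+p).
\]
Next, $\Pi_{J+p}$ is the image of $X$. The map $\Theta$ sends the unit ball to within $\|T_*^{-p}s\|\,\|\pi_<\varphi'\|=o(1)$ of this plane. Each $X_i$ sends the unit ball to within $O(1)$ of it, and hence so do $E$ and each $E_i$. Therefore $D(J+p,J+p+i)=O(\ell)$ for $1\le i\le N$. By \eqref{eq: submult},
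\[
\sum_{i=j+1}^{J'}D(j,i)\le2\kappa+p\lambda^p\epsilon+O(\ell N)(\kappa^{p-1}+\lambda^p\epsilon)\le3\kappa
\]
for large $r$. Start with a large $r_0$ and concatenate the blocks, so that this bound holds in all of them. By \eqref{eq: submult} again,
\[
\sum_{i>j}D(j,i)\le3\kappa+(3\kappa)^2+\cdots\le6\kappa=\frac{\eta}{4R}.
\]
Thus the first two levels of every block are flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: C}(2)]
By Propositions \ref{prop: tower} and \ref{prop: existence}, some window $W$ gives an \LR\ set $\Lambda$. Its acceptance domains can have arbitrarily small diameter. Indeed, if $x^\star+v$ lies in the closure of $A_{P_r(x)}$ for all $r$, then $\Lambda^\star+v\subseteq W$, so $W+v\subseteq W$ and $v=0$.

Cover the given compact set by finitely many $\Gamma_<$-translates of one $A_P$, with closures in the given neighbourhood. The closure of their union is a window. Its cut and project set is a finite union of translates of $\Lambda_P$. It is obtained from $\Lambda$ by a local rule, and so is \LR.
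\end{proof}

\section{Examples}\label{sec: examples}

\subsection{Two-to-one schemes}\label{sec: 2-to-1}
Let $d=n=1$, and let $q_t$ be the continued fraction denominators of the slope of $\phy$ relative to $\Gamma$. By transference there is $C$ with $\omega(Cr)\ll1/q_t\ll\omega(r/C)$ for $q_t\le r<q_{t+1}$. So the first condition of Theorem \ref{thm: C}(1) is Brjuno's condition
\[
\sum_t\frac{\log q_{t+1}}{q_t}<\infty.
\]
A slope with $\log q_{t+1}\asymp q_t/t^2$ satisfies it. However, for $q_t\le r<q_{t+1}$ the integral from $r$ to $\infty$ is then $\gg1/t\gg1/\log r$, so no window gives \LR.

In the other direction, any slope with $\log q_{t+1}\le(\log q_t)^{O(1)}$ admits a window giving \LR. This includes all algebraic irrationals and some Liouville numbers. Unless the slope is badly approximable, such a window has infinitely many components, by Theorem \ref{thm: Walton}.

\subsection{A triangle with \Cpx\ and \DF\ but not \LR}
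Suppose that $W$ is polytopal and that all $\rk(H)$ are equal. Walton's condition \DF\ says that $\Gamma_<$ itself is Diophantine with respect to every $v(f')-v(f)$. By \cite[Theorem B]{Wal}, \Cpx\ and \DF\ are necessary for \LR, and they are sufficient if \DF\ holds for a suitable $\frac1N\Gamma$. Walton asked whether the inhomogeneous Diophantine property of a Diophantine group passes to finite index supergroups, which would make $N$ unnecessary.

\begin{proposition}
There is $y\in\R$ with respect to which $\Z+\sqrt2\,\Z$ is Diophantine but $\Z+\frac{\sqrt2}3\Z$ is not. There is a $4$-to-$2$ scheme with triangular window which satisfies \Cpx\ and \DF\ but not \LR.
\end{proposition}

\begin{proof}
Let $\mathcal O=\Z[\sqrt2]$, with conjugation $g\mapsto g'$. The unit $u=17+12\sqrt2$ is $-1$ modulo $3$. Put
\[
y_i=\frac{\sqrt2}{3}\Bigl(1+\sum_{l=0}^iu^{-l^2}\Bigr),\qquad y=\lim_{i\to\infty} y_i.
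\]
Then $y_i\in\pm\frac{\sqrt2}3+\mathcal O$ and $\frac12<y_i<y<1$. Also $|y_i'|\asymp u^{i^2}$ and $y-y_i\asymp u^{-(i+1)^2}$. So $\Z+\frac{\sqrt2}3\Z$ is not Diophantine with respect to $y$.

Suppose that $g\in\mathcal O$ has $t=|g'|\ge1$ and $|g-y|\le\epsilon/t$, where $\epsilon<1$. Choose $i$ with $u^{i^2}\le t/\sqrt\epsilon<u^{(i+1)^2}$. Since $3(g-y_i)$ is a non-zero element of $\mathcal O$,
\[
\tfrac19\le|g-y_i|\,|g'-y_i'|\ll(\epsilon/t+u^{-(i+1)^2})(t+u^{i^2})\le\epsilon+2\sqrt\epsilon+u^{-2i-1}.
\]
This is impossible for small $\epsilon$, which forces $i$ to be large. So $\mathcal O$ is Diophantine with respect to $y$.

Now take $\Gamma=\{((a',b'),(a,b))\mid a,b\in\mathcal O\}$. Let $W$ be the triangle with vertices $0$, $y(1,0)$ and $y(2,3)$, up to a translation which affects nothing below. Each edge has rank $2$, so \Cpx\ holds. The group $\Gamma_<=\mathcal O^2$ is Diophantine with respect to $0$. Each non-zero difference of vertices is $ye$ for a primitive $e\in\Z^2$. Applying an integer linear form with value $1$ at $e$ shows that $\mathcal O^2$ is Diophantine with respect to $ye$. So \DF\ holds.

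In the basis $(1,0),(2,3)$, the triangle is $\{a,b\ge0,\ a+b\le y\}$, and the point $(1,3y_i)\in\Gamma_<$ has coordinates $(1-2y_i,y_i)$. Hence
\[
W\cap\bigl(W+(1,3y_i)\bigr)=\{a\ge0,\ b\ge y_i,\ a+b\le y\},
\]
which has area $\asymp u^{-2(i+1)^2}$. It contains the acceptance domain of an $r$-patch with $r\asymp u^{i^2}$. That domain has area $o(r^{-2})$, so \LR\ fails.
\end{proof}

\end{document}
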